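# The sharp stability region of quenched pattern-forming fronts in the complex Ginzburg–Landau equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goh and de Rijk proved that the front behind a moving parameter step in the complex Ginzburg–Landau equation is spectrally stable if the step is slightly slower than the linear spreading speed and the dispersion coefficients satisfy $|\alpha|<1/\sqrt2$ and $|\gamma-\alpha|\ll1$. We replace these conditions on the coefficients by
$$(1+\alpha^2)^{1/2}(1+\gamma^2)^{3/2}+\alpha\gamma^3<2+\gamma^2,$$
and show that all fronts at these speeds are unstable if the inequality is reversed. Stability holds in every space dimension. On a larger parameter set we compute the leading nonzero eigenvalue and prove nonlinear stability in a weighted norm. For weak dispersion we also remove the restriction to near-critical speeds. The main tool is a weighted energy estimate that reduces the eigenvalue problem to a $2\times2$ matrix.

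## 1 Introduction

A parameter step that moves through a medium and destabilizes it can leave behind a regular pattern, whose wavenumber is set by the speed of the step. This process is called directional quenching; see [10] for a review. The standard model for oscillatory media is the complex Ginzburg–Landau equation
$$A_t=(1+i\alpha)\Delta A+\chi(x_1-ct)A-(1+i\gamma)A|A|^2,\qquad \chi(\xi)=-\operatorname{sgn}\xi. \tag{1.1}$$

Goh and Scheel [9] constructed fronts of (1.1) for $c$ just below the linear spreading speed $c_{\rm lin}=2\sqrt{1+\alpha^2}$. Goh and de Rijk [7] proved their spectral stability in one dimension, for $(\alpha,\gamma)$ close to a segment of the diagonal. Their numerical results suggest that neither $c_{\rm lin}-c$ nor $\gamma-\alpha$ has to be small, provided the emitted pattern is stable.

Later work on (1.1) treats transverse modulations [4] and slow ramps [8] by formal and numerical methods. Nonlinear theories exist for source defects [3] and for certain free pattern-forming fronts [2], but they take spectral stability as input. To our knowledge, [7] is still the strongest rigorous stability result for (1.1). Here we find the exact stability region near $c_{\rm lin}$, and we treat all speeds for weak dispersion.

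### 1.1 Fronts and their wakes

Put $d=1+i\alpha$, $g=1+i\gamma$ and $\xi=x_1-ct$. A *front* is a solution $e^{i\omega t}A_{\rm tf}(\xi)$ of (1.1) with a $C^1$ profile that solves
$$dA''+cA'+(\chi-i\omega)A-gA|A|^2=0 \tag{1.2}$$
and satisfies, for some $|k|<1$,
$$A_{\rm tf}(\xi)\to0\quad(\xi\to\infty),\qquad A_{\rm tf}(\xi)-\sqrt{1-k^2}\,e^{-ik\xi}\to0\quad(\xi\to-\infty).$$
The wave train at $-\infty$ is the *wake*. Its frequency and group velocity are
$$\omega(k)=-\alpha k^2-\gamma(1-k^2)-ck,\qquad c_g=\omega'(k)=2(\gamma-\alpha)k-c.$$
Unlike [9], we do not make $c_g<0$ part of the definition.

With $R_-=1-k^2$, the linearization about the wake has the symbol
$$M(\nu,q)=\begin{pmatrix}d(\nu^2-2ik\nu-q)+c\nu-gR_-&-gR_-\\-\bar gR_-&\bar d(\nu^2+2ik\nu-q)+c\nu-\bar gR_-\end{pmatrix},$$
where $q\ge0$ is the squared transverse wavenumber. The wake is *diffusively stable* if the eigenvalues of $M(il,q)$ satisfy $\operatorname{Re}\lambda\le-(l^2+q)/C$ for some $C>0$ and all $l\in\mathbb R$, $q\ge0$.

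### 1.2 Main results

**Perturbation setup.** In any dimension, a transverse Fourier transform turns the linearization about a front into the family
$$\mathcal L_qu=d(u''-qu)+cu'+(\chi-i\omega)u-g\big(2|A_{\rm tf}|^2u+A_{\rm tf}^2\bar u\big),\qquad q\ge0.$$
These operators are real-linear, and spectra refer to their complexifications. Up to a unitary phase rotation, $\mathcal L_0$ is the operator studied in [7]. Let $L^2_\kappa$ be the space with norm $\|e^{-\kappa|\xi|}u\|_{L^2}$. We use two notions of stability.

- A front is *spectrally stable* if its wake is diffusively stable and $\mathcal L_q-\lambda$ is invertible on $L^2$ whenever $\operatorname{Re}\lambda\ge0$, $q\ge0$ and $(\lambda,q)\ne(0,0)$.
- A front *has a gap in $L^2_\kappa$* if the only spectrum of $\mathcal L_0$ on $L^2_\kappa$ in $\operatorname{Re}\lambda\ge0$ is an algebraically simple eigenvalue at $0$.

**Previous stability result.** In these terms, [7, Theorem 1.2] gives spectral stability for $q=0$, and a gap for fixed $0<\kappa<1/(2c_{\rm lin})$. It assumes
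$$|\alpha|<1/\sqrt2,\qquad|\gamma-\alpha|\ll1,\qquad0<c_{\rm lin}-c\ll1.$$

**The sharp region.** Define
$$\sigma=\frac{c}{2|d|^2},\qquad\varepsilon=\sqrt{1-c^2/c_{\rm lin}^2},\qquad\mathcal S=\big\{(\alpha,\gamma):|d||g|^3+\alpha\gamma^3<2+\gamma^2\big\}.$$
Note that $\sigma/4\to1/(2c_{\rm lin})$ as $\varepsilon\to0$.

**Theorem 1.1.**

i) *If $(\alpha,\gamma)\in\mathcal S$, then for all sufficiently small $\varepsilon>0$ there is a spectrally stable front. It has a gap in $L^2_\kappa$ for every $0<\kappa\le\sigma/4$.*

ii) *If $|d||g|^3+\alpha\gamma^3>2+\gamma^2$, then for all sufficiently small $\varepsilon>0$ and every front, the operator $\mathcal L_0$ has $L^2$-spectrum in $\operatorname{Re}\lambda>0$.*

The region $\mathcal S$ meets the diagonal exactly in the segment $|\alpha|<1/\sqrt2$ of [7]. It meets the line $\gamma=0$ in $|\alpha|<\sqrt3$, and the line $\gamma=-\alpha$ in $|\alpha|<1$.

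The core of the front is stable on a larger set, where the wake may be unstable. Let $X$ be the space with norm $\|e^mu\|_{L^2}$, where
$$m(\xi)=\sigma\xi\quad(\xi\le0),\qquad m(\xi)=-\sigma\xi/4\quad(\xi\ge0).$$
It contains $L^p$ for $2\le p\le\infty$, and $L^2_\kappa$ for $0\le\kappa\le\sigma/4$.

**Theorem 1.2.** *Let $1+\alpha\gamma>0$ and $|\gamma|<\sqrt3$. There is $\varepsilon_0>0$, locally uniform in $(\alpha,\gamma)$, such that for $0<\varepsilon<\varepsilon_0$ there is a front with the following properties.*

i) *On $X$, the spectrum of $\mathcal L_0$ in $\operatorname{Re}\lambda\ge-2\varepsilon^2$ consists of exactly two algebraically simple eigenvalues. They are $0$ and the real number*
$$\lambda_1=-\frac{2\,(c_{\rm lin}-c)^{3/2}}{\pi(1+\alpha^2)^{1/4}}+O\big((c_{\rm lin}-c)^{7/4}\big).$$

ii) *For $q>0$, the spectrum of $\mathcal L_q$ on $X$ lies in $\operatorname{Re}\lambda\le-q/2$.*

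iii) *In one dimension, if $\|A(0)-A_{\rm tf}\|_X$ is small enough, then there is a phase $\varphi_\infty$ such that, in the co-moving frame,*
$$\|A(t)-e^{i(\omega t+\varphi_\infty)}A_{\rm tf}\|_X\le C_\varepsilon e^{\lambda_1t/3}\|A(0)-A_{\rm tf}\|_X.$$

The eigenvalue $\lambda_1$ was observed numerically in [7], but the analysis there left its existence undecided.

**All speeds.** For weak dispersion the quench may be arbitrarily slow.

**Theorem 1.3.** *There is $\delta_0>0$ such that, for $|\alpha|+|\gamma|<\delta_0$ and every $c\in[0,c_{\rm lin})$, there is a spectrally stable front. Moreover, there is a number*
$$c_*=\tfrac23(\alpha-\gamma)\big[(11\sqrt2-14)\gamma-(2\sqrt2-2)\alpha\big]+O(|\alpha|^3+|\gamma|^3)$$
*with the following property. If $c>c_*$, this front has $c_g<0$ and has a gap in $L^2_\kappa$ for all small $\kappa>0$. If $0\le c\le c_*$, it has $c_g\ge0$ and has a gap for no $\kappa>0$.*

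The second case occurs, for instance when $\gamma=3\alpha/4\neq0$. So the gap assertion of [7] does not extend to all speeds, even near the diagonal.

### 1.3 Heuristic mechanism

For small $\varepsilon$ the front is nearly zero on a plateau $[-L,0]$ with $L\approx\pi/\varepsilon$. After the drift is removed, a perturbation on the plateau solves $v_t\approx d(v''+\varepsilon^2v)$. The step damps it on the right. If $|\gamma|<\sqrt3$, the cubic term damps it on the left, whatever the shape of the front.

The plateau therefore acts like a Dirichlet interval, and only the complex amplitude of the first sine mode is critical. Its phase is neutral. Increasing its modulus shortens the plateau, which produces decay at the rate $2\pi^2/(\sigma L^3)$.

### 1.4 Overview of the approach

We make this picture rigorous with an energy estimate and two explicit approximate eigenfunctions. No subspaces have to be tracked through the absolute spectrum, and no limiting real equation is needed.

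Several ingredients are known:

- Monotonicity of the cubic term for $|\gamma|\le\sqrt3$ comes from well-posedness theory [15].
- Energy estimates in the leading-edge weight appear in [5], following Collet and Eckmann.
- The selected wavenumber and the Eckhaus criterion are classical [1, 16].
- Our existence proof follows the matching scheme of [9].
- The interpretation of $\lambda_1$ as an approximate translation mode was proposed in [7].

**Outline.** Sections 2 and 3 describe the front. Sections 4 and 5 treat the essential and point spectrum, and §6 treats the nonlinear problem. Theorems 1.1 and 1.2 are proved in §7 and Theorem 1.3 in §8.

## 2 Removing the drift

Completing the square in $\operatorname{Im}\nu$ gives
$$\operatorname{Re}(d\nu^2+c\nu)\le|d|^2\eta(\eta-2\sigma)\qquad\text{if }\operatorname{Re}\nu=-\eta. \tag{2.1}$$
Let $H=\mathbf 1_{\xi>0}$, $G=g/d$ and $R=|A|^2$. Replace the parameters $(c,\omega)$ by the complex number $\mu$ with
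$$d\mu=\varepsilon^2+i\big(\alpha(1-\varepsilon^2)-\omega\big).$$
For $B=e^{\sigma\bar d\xi}A$, equation (1.2) becomes
$$B''+(\mu-2H/d-GR)B=0. \tag{2.2}$$
With $z=B'/B$ it reads
$$z'=-z^2-\mu+2H/d+GR,\qquad R'=2R(\operatorname{Re}z-\sigma). \tag{2.3}$$
The wake is the equilibrium $(z_-,R_-)$ with $z_-=\sigma\bar d-ik$ and $z_-^2+\mu=GR_-$.

At $\mu=0$ we have $\operatorname{Re}z_-=\sigma=1/|d|$. This forces $z_-=\sigma(1+i\tau)$ with $\tau=\tan(\tfrac12\arg G)$. The wavenumber is then
$$k_{\rm lin}=-\frac{\alpha+\tau}{|d|}=-\frac{\alpha+\gamma}{|d|+|g|}.$$

**Lemma 2.1.** *Fix $(\alpha,\gamma)\in\mathbb R^2$. Along any sequence of fronts with $\varepsilon\to0$ we have $k\to k_{\rm lin}$.*

*Proof.* By (2.1), no root of $d\nu^2+c\nu-1-i\omega$ has real part in $[-2\sigma,0]$. So $A_{\rm tf}$ and $A_{\rm tf}'$ are $O(e^{-2\sigma\xi})$ at $+\infty$. They are bounded at $-\infty$, and hence $B\in H^2$. Multiplying (2.2) by $d\bar B$ and integrating gives
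$$d\mu\int|B|^2=d\int|B'|^2+\int(2H+gR)|B|^2.$$
Therefore $|\operatorname{Im}(d\mu)|\le\max(|\alpha|,|\gamma|)\,\varepsilon^2$, and $\mu\to0$. Every limit point of $k$ solves the equilibrium equation at $\mu=0$, so it equals $k_{\rm lin}$. ∎

## 3 Existence and shape of the front

In this section $1+\alpha\gamma>0$, or equivalently $\tau^2<1$. In §§3–7, the constants $C,\eta>0$ are independent of $\varepsilon$ and locally uniform in $(\alpha,\gamma)$.

The existence theorem of [9] assumes a "generic free front", and this assumption is verified there for small $|\gamma-\alpha|$. We first verify it for all the present parameters.

**Lemma 3.1.** *For $\mu=0$ and $H\equiv0$, the equilibrium $(z_-,R_-)$ is hyperbolic with a one-dimensional unstable manifold. Along one branch of this manifold, $(A,A')\to0$ and $|B|\to\infty$.*

*Proof.* Put $z=\sigma(S+i\tau K)$ and $R=R_-P$, and use $\sigma\xi$ as time. Then (2.3) holds if
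$$\dot S=-S^2+\tau^2K^2+(1-\tau^2)P,\qquad\dot K=2(P-SK),\qquad\dot P=2P(S-1).$$
The characteristic polynomial at $(1,1,1)$ is
$$\nu^3+4\nu^2+(2+6\tau^2)\nu-4(1+\tau^2).$$
It has a root $\nu_u\in(0,1)$. The other two roots have negative sum and positive product, so they have negative real parts. The unstable eigenvector $-\big(\frac{\nu_u}2,\frac{2-\nu_u}{2+\nu_u},1\big)$ points into the set
$$0<P<S<1,\qquad P<K<1.$$

In this set $P$ decreases and stays positive, so $0<P<1$ at a first exit time. The following inequalities exclude the four faces in turn:
$$\begin{aligned}S=1:&\quad\dot S=\tau^2(K^2-1)+(1-\tau^2)(P-1)<0,\\S=P:&\quad\dot S-\dot P\ge(3-\tau^2)P(1-P)>0,\\K=1:&\quad\dot K=2(P-S)<0,\\K=P:&\quad\dot K-\dot P=4P(1-S)>0.\end{aligned}$$
So the orbit stays in the set.

For positive times, $\dot S\le-S^2+\tau^2+(1-\tau^2)P(0)$, which keeps $S$ away from $1$. Thus $R\to0$ while $z$ stays bounded, and $(A,A')\to0$.

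Finally, $|B|^2$ has positive derivative because $S>0$. It is convex because $(|B|^2)''=2|B'|^2+2R|B|^2\operatorname{Re}G$. Hence it tends to infinity. ∎

**Proposition 3.2.** *For small $\varepsilon>0$ there are a nowhere vanishing front, a length $L$ and a constant $N\in\mathbb C\setminus\{0\}$ with*
$$L=\pi/\varepsilon+O(1),\qquad\mu=\pi^2/L^2+O(\varepsilon^3),$$
*for which the following holds. Put*
$$y=\xi+L,\qquad W=Ne^{\bar dm},\qquad\Phi=WA_{\rm tf},\qquad s=\frac L\pi\sin\Big(\frac{\pi y}L\Big)\mathbf 1_{0\le y\le L}.$$

a) *For $y\le0$ we have $C^{-1}\le R\le C$ and $|\Phi'|+|\Phi''|\le C|\Phi|\le Ce^{\eta y}$.*

b) *For $y\ge0$ we have $R\le Ce^{-\eta y}$.*

c) *For $0<y<L$ and $j=0,1,2$ we have $|\partial^j(\Phi-s)|\le C(\varepsilon^j+e^{-\eta y})$.*

d) *For $\xi\ge0$ we have $|\Phi|+|\Phi'|\le Ce^{-\eta\xi}$.*

*Proof.* **Left of the step.** For small $\mu$, the branch from Lemma 3.1 persists. It gives a solution $A_\mu(y)$ of (1.2) with $\chi\equiv1$, smooth in $(\operatorname{Re}\mu,\operatorname{Im}\mu)$. The origin is a sink of this equation, with exponents $-\sigma\bar d\pm ip$, where $p^2=\mu$. Hence $A_\mu$, $A_\mu'$ and their $\mu$-derivatives are $O(e^{-3\sigma y/4})$ for $y\ge0$.

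For $B=e^{\sigma\bar dy}A_\mu$, the term $GRB$ is therefore $O(e^{-\sigma y})$. Variation of constants in (2.2), starting from $+\infty$, gives
$$B=b_1(\mu)\frac{\sin py}p+b_0(\mu)\cos py+O(e^{-\eta y}).$$
The coefficients are $C^1$, and the remainder estimate may be differentiated in $y$ and $\mu$. Lemma 3.1 implies $b_1(0)\ne0$. We divide $B$ by $b_1$ and write $\beta=b_0/b_1$, so that
$$B=\frac{\sin py}p+\beta\cos py+O(e^{-\eta y}). \tag{3.1}$$

**Right of the step.** For $H\equiv1$, system (2.3) has the hyperbolic equilibrium $(z_+,0)$ with $z_+=-\sqrt{2/d-\mu}$. Its local stable manifold is a smooth graph $z=Z_+(R,\mu)=z_++O(R)$.

**Matching.** We place the step at $y=L$ and require $B'(L)=Z_+(R(L),\mu)B(L)$. With $h=1/L$ and $p=h\psi$, this condition becomes
$$\sin\psi+p\beta\cos\psi-\frac p{z_+}(\cos\psi-p\beta\sin\psi)+O(e^{-\eta/h})=0.$$
The left side extends to a $C^1$ function of $(\psi,h)$ near $(\pi,0)$, and it equals $\sin\psi$ at $h=0$. The implicit function theorem gives a locally unique solution $\psi(h)=\pi+O(h)$.

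The relation $\varepsilon=h\,(\operatorname{Re}(d\psi^2))^{1/2}=\pi h+O(h^2)$ can be inverted. This yields the front and the expansions of $L$ and $\mu$.

**Estimates.** Choose $N$ so that $\Phi$ equals (3.1) for $\xi\le0$. Part a) follows from exponential convergence to $(z_-,R_-)$. Part c) follows from (3.1), since $p=\pi/L+O(\varepsilon^2)$. At the step,
$$\Phi'(0-)=-1+O(\varepsilon),\qquad\Phi(0)=\sqrt{d/2}+O(\varepsilon).$$
The decay of $A_\mu$ and the decay along the stable manifold now give b) and d).

It remains to exclude zeros. Fix a large $y_0$. There are none for $y\le y_0$, by continuity from $\mu=0$, and none for $y_0\le y\le L-y_0$, by c). For $-y_0\le\xi\le0$ we have $\Phi=\sqrt{d/2}-\xi+o(1)$, which has positive real part. For $\xi\ge0$ the quotient $z$ is bounded. ∎

This front is the first member of the family constructed in [9], and it is the one studied in [7].

## 4 Analysis of the essential spectrum

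### 4.1 Stability of the wake

Set
$$a=\frac{1+\alpha\gamma}{|g|^2},\qquad b=\frac{2k^2}{1-k^2}.$$
The Eckhaus criterion $b<a$ concerns long waves only. We need to exclude instabilities at every wavelength.

**Lemma 4.1.** *If $b<a\le4/3$, the wake is diffusively stable. If $b>a$, then $M(il,0)$ has an eigenvalue with positive real part for small $l\ne0$.*

*Proof.* Put $Q=l^2+q$, $T=Q+R_-$, $V=\alpha Q+\gamma R_-$ and $t=2kl$. The eigenvalues of $M(il,q)$ are
$$\lambda=-T+i(\alpha t+cl)\pm\sqrt{(t-iV)^2+|g|^2R_-^2}. \tag{4.1}$$
Write the square root as $\varrho_1+i\varrho_2$ with $\varrho_1\ge0$. Then
$$\mathcal F:=(T^2-\varrho_1^2)(T^2+\varrho_2^2)=T^2(T^2+V^2-|g|^2R_-^2)-t^2(T^2+V^2).$$
We have $t^2\le2bR_-Q$, with equality for $q=0$. With $x=Q/R_-$ this gives
$$\mathcal F\ge QR_-^3\big[2|g|^2(a-b)+|d|^2x\,h(x)\big],\qquad h(x)=1+\Big(x+\frac{2a|g|^2}{|d|^2}\Big)(x+2-2b),$$
again with equality for $q=0$. If $b>a$, then $\mathcal F<0$ for $q=0$ and small $l\neq0$. This means $\varrho_1>T$, which proves the second claim.

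Now let $b<a\le4/3$. We show that $h\ge0$ on $[0,\infty)$. This is clear for $x\ge2b-2$. Otherwise $a>1$. Using $|d|\ge a|g|$ and $2/a\ge2a-2$, we obtain
$$1-h(x)\le(x+2/a)(2a-2-x)\le4(a-1)/a\le1.$$
Hence $\mathcal F\ge Q(1+Q)^3/C$. Since $(T+\varrho_1)(T^2+\varrho_2^2)\le C(1+Q)^3$, we conclude that $T-\varrho_1\ge Q/C$. ∎

**Lemma 4.2.** *For $k=k_{\rm lin}$,*
$$|g|^2(a-b)=2+\gamma^2-|d||g|^3-\alpha\gamma^3.$$
*On $\mathcal S$ we have $0<a<4/3$ and $|\gamma|<\sqrt3$.*

*Proof.* The identity $|d|^2|g|^2=(1-\alpha\gamma)^2+(\alpha+\gamma)^2$ gives $b=|d||g|+\alpha\gamma-1$, and the formula follows. On $\mathcal S$ we thus have $a>b\ge0$. The inequality $b<a$ can be written as
$$|d||g|<2-a\gamma^2. \tag{4.2}$$
In particular $|g|<2$, that is, $|\gamma|<\sqrt3$.

Suppose that $a\ge4/3$. Then $\gamma\ne0$ and $|d|^2|g|^2=|g|^4\big(a^2+(a-1)^2/\gamma^2\big)$. Squaring (4.2) gives
$$a^2+2(a-1)^2-4+(3a^2+2a+1)\gamma^2+\frac{(a-1)^2}{\gamma^2}<0.$$
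The left side increases with $a\ge1$. At $a=4/3$ it equals $-2+9\gamma^2+1/(9\gamma^2)\ge0$, a contradiction. ∎

### 4.2 Fredholm properties

The substitution $u=e^{-ik\xi}\tilde u$ makes the coefficients of $\mathcal L_q$ asymptotically constant. We use the following standard facts [17, §3].

On $L^2_\kappa$, the *Fredholm borders* are formed by the eigenvalues of $M(-\kappa+il,q)$ and of the symbol at $+\infty$ evaluated at $\kappa+il$, for $l\in\mathbb R$. The borders belong to the spectrum. For $\lambda$ to their right, $\mathcal L_q-\lambda$ is Fredholm of index zero, and each limiting system has two spatial eigenvalues on either side of the corresponding vertical line.

By (2.1), the border from $+\infty$ lies in
$$\operatorname{Re}\lambda\le|d|^2\kappa(\kappa+2\sigma)-1.$$
This bound is negative for $\kappa\le\sigma/4$, and also for all small $\kappa$. For the border from $-\infty$, define
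$$\Sigma(\kappa)=\sup\{\operatorname{Re}\lambda:\lambda\in\operatorname{spec}M(-\kappa+il,0),\ l\in\mathbb R\}.$$
Let $\lambda_*(\nu,q)$ be the analytic continuation of the simple eigenvalue $0$ of $M(0,0)$.

**Lemma 4.3.** *The function $\Sigma$ is convex, and $\Sigma(\sigma)\le\varepsilon^2-(2-|g|)R_-$. If the wake is diffusively stable, then $\Sigma(0)=0$ and*

- *$c_g<0$ implies $\Sigma(\kappa)<0$ for small $\kappa>0$;*
- *$c_g\ge0$ implies $\Sigma(\kappa)>0$ for all $\kappa>0$.*

*Proof.* The largest real part of an eigenvalue of $M(\nu,0)$ is continuous in $\nu$. Away from finitely many branch points it is locally the maximum of two harmonic functions, so it is subharmonic. It tends to $-\infty$ at the ends of vertical strips. The maximum principle on strips gives convexity.

On $\operatorname{Re}\nu=-\sigma$, the diagonal entries of $M$ have real part at most $\varepsilon^2-2R_-$, by (2.1). Gershgorin's theorem gives the bound on $\Sigma(\sigma)$.

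By (4.1), $\lambda_*(\nu,0)=-c_g\nu+d_*\nu^2+O(\nu^3)$. The coefficients are real, and diffusive stability implies $d_*>0$. If $c_g\ge0$, then $\lambda_*(-\kappa,0)>0$ for small $\kappa>0$, and convexity gives $\Sigma(\kappa)>0$ for all $\kappa>0$.

If $c_g<0$, then $\operatorname{Re}\lambda_*(-\kappa+il,0)\le c_g\kappa/2$ for small $l$ and $\kappa$. The rest of the border stays in the open left half-plane by continuity. ∎

## 5 Analysis of the point spectrum

In §§5–6 we assume $1+\alpha\gamma>0$ and $|g|<2$, and we consider the front of Proposition 3.2. We regard $L^2(\mathbb R,\mathbb C)$ as a real Hilbert space, with $\langle v,w\rangle=\operatorname{Re}\int v\bar w$ and norm $\|\cdot\|$.

### 5.1 The energy estimate

The map $u\mapsto v=Wu$ turns $\mathcal L_q$ on $X$ into an operator $\mathcal A-qd$ on $L^2$. The form of $\mathcal A$ on $H^1$ is
$$\mathfrak a(v,w)=\mathfrak a_0(v,w)-\big\langle gR(2v+\bar v\,\Phi/\bar\Phi),w\big\rangle,$$
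where
$$\mathfrak a_0(v,w)=\operatorname{Re}\int\Big[-d(v'-\bar dm'v)(\bar w'+\bar dm'\bar w)+c(v'-\bar dm'v)\bar w+(\chi-i\omega)v\bar w\Big].$$
On $\xi<0$ this integrand simplifies to
$$-dv'\bar w'+d\mu v\bar w+\tfrac c2(v\bar w)'. \tag{5.1}$$
For $w=v$ the first-order terms drop out:
$$\mathfrak a_0(v,v)=-\|v'\|^2+\int(\chi+|d|^2m'^2-cm')|v|^2. \tag{5.2}$$
The potential in (5.2) equals $\varepsilon^2$ for $\xi<0$ and is at most $-7/16$ for $\xi>0$. Set
$$\theta=\frac{2-|g|}{16},\qquad\|v\|_*^2=\|v'\|^2+\theta\int(H+R)|v|^2.$$
The cubic term contributes at most $-(2-|g|)\int R|v|^2$ to $\mathfrak a(v,v)$. Therefore
$$\mathfrak a(v,v)\le\varepsilon^2\|v\|^2-\|v\|_*^2. \tag{5.3}$$

**Lemma 5.1.** *For $v,w\in H^1$,*
$$|v(-L)|+|v(0)|+\varepsilon\|v\|\le C\|v\|_*,\qquad\operatorname{dist}_{L^2}(v,\mathbb Cs)\le\frac{1+C\varepsilon^{1/2}}{2\varepsilon}\|v\|_*,$$
*and $|\mathfrak a(v,w)|\le C\|v\|_*\|w\|_*$.*

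*Proof.* By Proposition 3.2 a), $\|v\|_*$ controls the $H^1$-norm of $v$ outside $[-L,0]$, and hence the two boundary values.

Let $v_0$ equal $v$ minus its affine interpolant on $[-L,0]$, and let $v_0=0$ elsewhere. Then $\|v_0'\|\le\|v'\|$ and $\|v-v_0\|\le C\varepsilon^{-1/2}\|v\|_*$. The sine series of $v_0$ gives
$$\|v_0\|\le\frac L\pi\|v'\|,\qquad\operatorname{dist}_{L^2}(v_0,\mathbb Cs)\le\frac L{2\pi}\|v'\|.$$
This proves the first two estimates. The bound on $\mathfrak a$ follows from them, from (5.1), and from $|\mu|\le C\varepsilon^2$. ∎

### 5.2 Two critical modes

Let $\vartheta$ be a fixed smooth function of $y/L$, equal to $1$ for $y\le L/3$ and to $0$ for $y\ge2L/3$. Put
$$n=\|s\|=\Big(\frac{L^3}{2\pi^2}\Big)^{1/2},\qquad\hat s=\frac sn,\qquad\rho=\frac1{\sigma n^2}=\frac{2|d|}\pi\varepsilon^3\big(1+O(\varepsilon)\big).$$
The approximate translation mode and the gauge mode are
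$$e_1=\frac1n\Big(\Phi-\frac\vartheta\sigma\Phi'\Big),\qquad e_2=\frac{i\Phi}n.$$
For $x=x_1+ix_2\in\mathbb C\cong\mathbb R^2$, write $Ex=x_1e_1+x_2e_2$.

By Proposition 3.2, both $\Phi-s$ and $\vartheta\Phi'$ are $O(\varepsilon^{-1/2})$ in $\|\cdot\|$ and $O(1)$ in $\|\cdot\|_*$. Hence
$$\|Ex-x\hat s\|\le C\varepsilon|x|,\qquad\|Ex-x\hat s\|_*\le C\varepsilon^{3/2}|x|. \tag{5.4}$$
Let $Y$ be the range of $E$, and let $\Pi=(E^*E)^{-1}E^*$ give the coordinates of the orthogonal projection onto $Y$. By (5.4),
$$\Pi v=\int\hat sv+O(\varepsilon\|v\|),\qquad\|dEx-E(dx)\|\le C\varepsilon|x|. \tag{5.5}$$
For $v\in H^1$ we define $\Pi\mathcal Av$ through the form $\mathfrak a$.

**Lemma 5.2.** *For small $\varepsilon$ the following hold.*

a) *$\mathcal Ae_2=0$, $\|\mathcal Ae_1\|\le C\rho$ and $\Pi\mathcal Ae_1=-\rho\,(d+O(\varepsilon))$.*

b) *$|\Pi\mathcal Av|\le C\varepsilon^{3/2}\|v\|_*$ for all $v\in H^1$.*

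c) *$\|w\|_*^2\ge\frac72\varepsilon^2\|w\|^2$ for all $w\in H^1\cap Y^\perp$.*

*Proof.* a) The profile equation gives $\mathcal A(i\Phi)=0$ and $\mathcal A\Phi=-2gR\Phi$. On $\xi<0$ we have $R=|N|^{-2}e^{-2\sigma\xi}|\Phi|^2$. Differentiating (2.2) there gives $\mathcal A\Phi'=-2\sigma gR\Phi$. Thus
$$n\mathcal Ae_1=-2(1-\vartheta)gR\Phi-\frac d\sigma(2\vartheta'\Phi''+\vartheta''\Phi').$$
The first term is exponentially small in $1/\varepsilon$. The second is $O(\varepsilon^2)$ pointwise, and replacing $\Phi$ by $s$ changes it by $O(\varepsilon^3)$. So $\|\mathcal Ae_1\|\le C\varepsilon^3$ and
$$\mathcal Ae_1=-\frac d{\sigma n}(2\vartheta's''+\vartheta''s')+O_{L^2}(\varepsilon^4).$$
Integration by parts gives
$$\int s(2\vartheta's''+\vartheta''s')=\int\vartheta'(ss''-s'^2)=-\int\vartheta'=1.$$
Together with (5.5), this proves a).

b) We must bound $\mathfrak a(v,Ex)$. By (5.4) and Lemma 5.1, it suffices to show $|\mathfrak a(v,xs)|\le C|x|\|v\|_*$. From (5.1),
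$$\mathfrak a_0(v,xs)=\operatorname{Re}\Big\{\bar xd\Big[v(0)+v(-L)+\Big(\mu-\frac{\pi^2}{L^2}\Big)\int vs\Big]\Big\}.$$
The boundary values are controlled by Lemma 5.1. The last term in the bracket is at most $C\varepsilon^3\varepsilon^{-1}\varepsilon^{-3/2}\|v\|_*$. The remaining part of $\mathfrak a(v,xs)$ is at most $C|x|\int R|v|s\le C|x|\|v\|_*$, because $\int Rs^2\le C$.

c) If $w\perp Y$, then $|\int\hat sw|\le C\varepsilon\|w\|$ by (5.5). So $\operatorname{dist}_{L^2}(w,\mathbb Cs)\ge(1-C\varepsilon)\|w\|$, and Lemma 5.1 applies. ∎

### 5.3 The reduced eigenvalue problem

**Proposition 5.3.** *Assertions i) and ii) of Theorem 1.2 hold.*

*Proof.* For $q\ge2\varepsilon^2$, estimate (5.3) and the Lax–Milgram lemma place the spectrum in $\operatorname{Re}\lambda\le\varepsilon^2-q\le-q/2$. It therefore suffices to consider $0\le q\le2\varepsilon^2$ and $\operatorname{Re}\lambda\ge-2\varepsilon^2$.

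We complexify all real spaces and maps. The estimates above persist, with real parts taken in (5.3). On coordinates $x\in\mathbb C^2$, multiplication by $d$ becomes a matrix $D$. We write
$$D=\begin{pmatrix}1&-\alpha\\\alpha&1\end{pmatrix},\qquad\Gamma=\begin{pmatrix}\rho+q&0\\0&q\end{pmatrix}.$$

**The equation on $Y^\perp$.** By (5.3) and Lemma 5.2 c), the form of $\lambda-\mathcal A+qd$ on $H^1\cap Y^\perp$ has real part at least
$$\|w\|_*^2-3\varepsilon^2\|w\|^2\ge\tfrac17\|w\|_*^2.$$
So this block is invertible, analytically in $\lambda$.

Consider the equation $(\lambda-\mathcal A+qd)(Ex+w)=0$. Its $Y^\perp$-component determines $w$ from $x$. By Lemma 5.2 a) and (5.5), the forcing has $L^2$-norm at most $C(\rho|x_1|+\varepsilon q|x|)\le C|\Gamma x|$. Hence
$$\|w\|_*\le C\varepsilon^{-1}|\Gamma x|.$$

**The equation on $Y$.** The remaining component is
$$\lambda x=\Pi(\mathcal A-qd)Ex+\Pi(\mathcal A-qd)w.$$
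The first term equals $-D\Gamma x+O(\varepsilon|\Gamma x|)$. By Lemma 5.2 b) and (5.5), the second is bounded by
$$C\varepsilon^{3/2}\|w\|_*+Cq\varepsilon\|w\|\le C\varepsilon^{1/2}|\Gamma x|.$$
The Schur complement is therefore $\lambda+D\Gamma-\mathcal K(\lambda)$, with an analytic matrix $\mathcal K$ satisfying
$$|\mathcal K(\lambda)x|\le C\varepsilon^{1/2}|\Gamma x|. \tag{5.6}$$
The spectrum in the half-plane under consideration consists of the zeros of its determinant, with the same algebraic multiplicities.

**The case $q=0$.** By (5.6), the second column of $\mathcal K$ vanishes. The determinant is
$$\lambda\big(\lambda+\rho-\mathcal K_{11}(\lambda)\big),\qquad|\mathcal K_{11}|\le C\varepsilon^{1/2}\rho.$$
By Rouché's theorem the second factor has exactly one zero, namely $\lambda_1=-\rho\,(1+O(\varepsilon^{1/2}))$. It is real, because the spectrum is symmetric under conjugation. Since $\varepsilon^2=|d|^{-1}(c_{\rm lin}-c)(1+O(\varepsilon^2))$, assertion i) follows.

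**The case $q>0$.** Let $x\ne0$ lie in the kernel of the Schur complement. Take the inner product of the reduced equation with $\Gamma x$. The symmetric part of $D$ is the identity, so
$$\operatorname{Re}\lambda\,\langle x,\Gamma x\rangle\le-(1-C\varepsilon^{1/2})|\Gamma x|^2\le-\frac q2\langle x,\Gamma x\rangle.$$
This proves ii). ∎

## 6 Nonlinear stability

**Proposition 6.1.** *Assertion iii) of Theorem 1.2 holds.*

*Proof.* Constants $C_\varepsilon$ may depend on $\varepsilon$, while $C$ does not. In the co-moving frame, $U=We^{-i\omega t}A$ solves $U_t=F(U)$, where
$$\langle F(U),w\rangle=\mathfrak a_0(U,w)-\langle f(U),w\rangle,\qquad f(U)=g|W|^{-2}|U|^2U.$$
Write $\|w\|_4^4=\int|W|^{-2}|w|^4$.

**Monotonicity.** The integral $\int_0^1|U+tw|^2dt$ is at least $|U|^2/4$ and at least $|w|^2/12$. Integrating the derivative of $f$ along a segment therefore gives
$$\operatorname{Re}\big[(f(U+w)-f(U))\bar w\big]\ge\theta|W|^{-2}|w|^2\big(2|U|^2+\tfrac23|w|^2\big). \tag{6.1}$$
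So $-F$ is hemicontinuous and, up to a multiple of the identity, monotone and coercive on $\{w\in H^1:\|w\|_4<\infty\}$. By the monotonicity method [12, Ch. 2], every datum in $L^2$ has a unique global variational solution $U\in C([0,\infty),L^2)$, and the chain rule holds for the squared norm.

**Modulation.** Near the gauge orbit of $\Phi$, the inverse function theorem gives a decomposition
$$U=e^{i\varphi}(\Phi+v),\qquad v=xe_1+w,\qquad x\in\mathbb R,\quad w\perp Y.$$
The equation becomes
$$\dot xe_1+w_t+\dot\varphi(ne_2+iv)=F(\Phi+v). \tag{6.2}$$
Put $\delta=|x|+\|w\|$ and $\mathcal D^2=x^2+\|w\|_*^2+\|w\|_4^4$, and suppose that $\delta$ is small.

**The critical coordinates.** Proposition 3.2 gives $|e_j|\le C_\varepsilon|\Phi|\le C_\varepsilon|W|$. Hence
$$|\Pi(F(\Phi+v)-\mathcal Av)|\le C_\varepsilon\big(\|v\|^2+\|v\|\|v\|_4^2\big)\le C_\varepsilon\delta\mathcal D.$$
Applying $\Pi$ to (6.2) and using Lemma 5.2, we get $|\dot\varphi|\le C_\varepsilon\mathcal D$ and
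$$x\dot x\le-(1-C\varepsilon)\rho x^2+C\varepsilon^{3/2}|x|\|w\|_*+C_\varepsilon\delta\mathcal D^2.$$

**The remainder.** Test (6.2) with $w$, and split
$$F(\Phi+v)=\big[F(\Phi+xe_1+w)-F(\Phi+xe_1)\big]+F(\Phi+xe_1).$$
Since $|\Phi+xe_1|^2\ge|\Phi|^2/2$, we can apply (5.2) and (6.1) to the bracket. The last term equals $x\mathcal Ae_1$ up to an error of $L^2$-norm at most $C_\varepsilon x^2$. With Lemma 5.2, this gives
$$\frac12\frac{d}{dt}\|w\|^2\le-\frac57\|w\|_*^2-\frac{2\theta}3\|w\|_4^4+C\varepsilon^2|x|\|w\|_*+C_\varepsilon\delta\mathcal D^2.$$

**Conclusion.** Let $\mathcal V=\|w\|^2+\varepsilon^{1/2}x^2$. Since $\varepsilon^4\ll\varepsilon^{1/2}\rho$, Young's inequality yields
$$\tfrac12\dot{\mathcal V}\le-\tfrac12\|w\|_*^2-\tfrac34\rho\varepsilon^{1/2}x^2-\tfrac23\theta\|w\|_4^4+C_\varepsilon\delta\mathcal D^2.$$
Thus $\dot{\mathcal V}\le-\rho\mathcal V-\mathcal D^2/C_\varepsilon$ while $\delta$ is small. For small data this persists for all time, and
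$$\mathcal V(t)+\int_t^{t+1}\mathcal D^2\le C_\varepsilon e^{-\rho t}\mathcal V(0).$$
Because $|\dot\varphi|\le C_\varepsilon\mathcal D$, the phase converges at the rate $\rho/2\ge|\lambda_1|/3$, as does $v$. ∎

## 7 Proof of Theorems 1.1 and 1.2

Theorem 1.2 follows from Propositions 3.2, 5.3 and 6.1.

Let $(\alpha,\gamma)\in\mathcal S$. By Lemma 4.2, Theorem 1.2 applies. By Lemmas 2.1, 4.1 and 4.2, the wake is diffusively stable for small $\varepsilon$. Lemma 4.3 gives
$$\Sigma(\kappa)\le\frac\kappa\sigma\Sigma(\sigma)<0\qquad(0<\kappa\le\sigma).$$
So all operators in the definitions of spectral stability and of a gap are Fredholm of index zero, and only eigenvalues remain to be considered.

Eigenfunctions and generalized eigenfunctions in $L^2_\kappa$ with $0\le\kappa\le\sigma/4$ lie in $X$. By Theorem 1.2, the only possible eigenvalue with $\operatorname{Re}\lambda\ge0$ is $\lambda=0$ at $q=0$, and its multiplicity is at most one. For $\kappa>0$ it occurs, with eigenfunction $iA_{\rm tf}$. This proves Theorem 1.1 i), locally uniformly in $\mathcal S$.

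Under the reverse inequality, Lemmas 2.1 and 4.2 give $b>a$ for every front with small $\varepsilon$. By Lemma 4.1, a Fredholm border enters $\operatorname{Re}\lambda>0$. This proves ii). ∎

## 8 Proof of Theorem 1.3

Since $(0,0)\in\mathcal S$, there is $c_1<2$ such that Theorem 1.1 covers $c_1\le c<c_{\rm lin}$ for all small $(\alpha,\gamma)$. For these fronts $c_g<0$, by Lemma 4.3. It remains to treat $0\le c\le c_1$.

At $c=0$ no exponential weight separates the essential spectrum from the origin. We obtain uniformity by using $k$ in place of $\omega$, and a spatial eigenvalue in place of $\lambda$. The second device is related to the Evans function on a Riemann surface in [11].

### 8.1 Existence

We start from the real front, which solves $r''+cr'+\chi r-r^3=0$; see also [14].

For $\chi\equiv1$, the descending unstable manifold of $r=1$ has $r'<0$ while $r>0$. It reaches $r=0$ with $r'<0$, since the origin is a focus or a center for $0\le c<2$. For $\chi\equiv-1$, the stable manifold of the origin is a graph over $r>0$ in the half-plane $r'<0$.

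The two curves therefore meet over some $r\in(0,1)$. At each intersection their slopes differ by $2r/|r'|$, always with the same sign. So the intersection is unique and transverse. Let $r(\xi)$ be the resulting front, and put
$$\varpi=e^{c\xi}r^2,\qquad J=c\int_{\mathbb R}\varpi\quad(c>0),\qquad J=1\quad(c=0).$$

For complex profiles, set $Z=A'/A$ and $\omega=\omega(k)$. Then
$$d(Z'+Z^2)+cZ+\chi-i\omega(k)-gR=0,\qquad R'=2R\operatorname{Re}Z. \tag{8.1}$$
At $\alpha=\gamma=k=0$, the equilibrium $(-ik,1-k^2)$ has the eigenvalues $-c$ and $(-c\pm\sqrt{c^2+8})/2$. Its one-dimensional strong unstable manifold is smooth in all parameters, including at $c=0$.

We match this curve with the one-dimensional stable manifold for $\chi\equiv-1$. There are three real equations. The unknowns are $k$ and the positions on the two curves. At the real front, the tangents to the curves span the $(\operatorname{Re}Z,R)$-plane.

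The derivative $\zeta=\partial_k\operatorname{Im}Z$ solves $(\varpi\zeta)'=-c\varpi$ on both half-lines. It tends to $-1$ at $-\infty$ and is bounded at $+\infty$. Hence
$$\varpi(0)\big(\zeta(0+)-\zeta(0-)\big)=J>0,$$
and the Jacobian is invertible.

The implicit function theorem gives fronts for small $(\alpha,\gamma)$ and all $c$ in a neighborhood of $[0,c_1]$, with
$$|k|+|\partial_ck|=O(|\alpha|+|\gamma|).$$
The profiles $e^{ik\xi}A_{\rm tf}$ depend smoothly on the parameters and approach their limits at a uniform exponential rate. Their wakes are diffusively stable by Lemma 4.1.

### 8.2 Spectrum away from the origin

For $\alpha=\gamma=0$, the eigenvalue problem splits into real and imaginary parts. With $u=r\phi$ these are
$$(\varpi\phi')'=(\lambda+q+jr^2)\varpi\phi,\qquad j=2\ \text{or}\ j=0. \tag{8.2}$$
Let $\operatorname{Re}(\lambda+q)\ge0$, and let $u$ decay exponentially at both ends. At $+\infty$ it decays faster than $e^{-c\xi/2}$, so we may multiply (8.2) by $\bar\phi$ and integrate. This gives $\phi'=0$, and then $\phi=0$. By §4.2, the real operator $\mathcal L_q-\lambda$ is invertible for $\operatorname{Re}\lambda\ge0$ and $q\ge0$, unless $\lambda=q=0$.

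The numerical range confines eigenvalues with $\operatorname{Re}\lambda\ge0$ to a bounded set of $(\lambda,q)$. The operators $e^{ik\xi}\mathcal L_qe^{-ik\xi}\colon H^2\to L^2$ depend continuously on all parameters. By compactness, any such $(\lambda,q)$ tends to $(0,0)$ as $(\alpha,\gamma)\to0$, uniformly in $c\in[0,c_1]$.

### 8.3 Spectrum near the origin

By compactness it suffices to work near one parameter point $(c,\alpha,\gamma)=(c_0,0,0)$. We use the conjugation lemma [13], a form of the gap lemma [6].

> Suppose that the coefficients of a linear system on a half-line converge at a uniform exponential rate. Locally in the parameters, there is an invertible matrix $I+O(e^{-\eta|\xi|})$ that maps solutions of the limiting system to solutions of the full system. It inherits analytic or continuous dependence on the parameters.

For small complex $(\nu,q)$, set $\lambda=\lambda_*(\nu,q)$ in the first-order form of the eigenvalue problem. The lemma provides four solutions, analytic in $(\nu,q)$ and continuous in $(c,\alpha,\gamma)$:

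- one of the form $e^{\nu\xi}(\mathbf e(\nu,q)+O(e^{\eta\xi}))$ at $-\infty$, built from the eigenvector of $M(\nu,q)$;
- one belonging to the spatial eigenvalue near $(-c+\sqrt{c^2+8})/2$ at $-\infty$;
- two spanning the solutions that decay at $+\infty$.

The first is determined by its asymptotics up to a multiple of the second. Let $\mathcal E(\nu,q)$ be the determinant of the four solutions at $\xi=0$. The gauge mode $iA_{\rm tf}$ shows that $\mathcal E(0,0)=0$ for all parameter values.

**This zero is simple.** For $\alpha=\gamma=0$ we have $\lambda+q=\nu^2+c\nu$. Up to a nonvanishing factor, $\mathcal E$ is then the product of the Wronskians of the two equations (8.2), and these depend only on $\nu$. The factor with $j=2$ is nonzero at $\nu=0$, by the argument in §8.2.

For $j=0$, the solutions $\phi_\pm$ on the two half-lines can be normalized to equal $1$ at $\nu=0$. Their $\nu$-derivatives satisfy
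$$(\varpi\,\partial_\nu\phi_\pm')'=c\varpi,\qquad\partial_\nu\phi_-'(-\infty)=1,\qquad(\varpi\,\partial_\nu\phi_+')(\infty)=0.$$
So the Wronskian $\varpi(\phi_-'\phi_+-\phi_-\phi_+')$ has derivative $J>0$ at $\nu=0$.

It follows that, for nearby parameters, $\mathcal E(\cdot,q)$ has a unique small zero $\nu_0(q)$, and this zero is simple. It is analytic on a fixed disc, with $\nu_0(0)=0$. It vanishes identically when $\alpha=\gamma=0$.

The function $\lambda_0(q)=\lambda_*(\nu_0(q),q)$ vanishes at $0$ and converges uniformly to $-q$ as $(\alpha,\gamma)\to0$. For small $(\alpha,\gamma)$, the Schwarz lemma gives
$$|\lambda_0(q)+q|\le|q|/2. \tag{8.3}$$

**Stability in $L^2$.** Suppose that $\lambda$ is an eigenvalue with $\operatorname{Re}\lambda\ge0$, $q\ge0$ and $(\lambda,q)\ne(0,0)$ small. By §4.2, exactly two spatial eigenvalues at $-\infty$ have positive real part. At the base point the spatial eigenvalues are $0$, $-c_0$ and $(-c_0\pm\sqrt{c_0^2+8})/2$. So one of the two is the strong eigenvalue, and the other is a small number $\nu$ with $\lambda=\lambda_*(\nu,q)$.

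Then $\mathcal E(\nu,q)=0$, so $\lambda=\lambda_0(q)$. This contradicts (8.3). The front is therefore spectrally stable.

**The gap.** If $c_g\ge0$, Lemma 4.3 excludes a gap. Let $c_g<0$ and let $\kappa>0$ be small. Then the Fredholm borders for all weights in $(0,\kappa]$ lie in $\operatorname{Re}\lambda<0$.

Consequently, an $L^2_\kappa$-eigenfunction with $\operatorname{Re}\lambda\ge0$ and $\lambda\ne0$ lies in $L^2$, which we have excluded. Near $\lambda=0$, the equation $\lambda=\lambda_*(\nu,0)$ has an analytic inverse $\nu(\lambda)$, and $\mathcal E(\nu(\lambda),0)$ is the Evans function on $L^2_\kappa$. Its zero at the origin is simple, so the eigenvalue $0$ is algebraically simple [17, §4].

### 8.4 Reversal of the group velocity

We have $\partial_cc_g=-1+O(\alpha^2+\gamma^2)$. So $c_g$ has a unique zero $c_*$ on our interval of speeds, and $c_*=O(\alpha^2+\gamma^2)$.

At $c=0$, equation (8.1) implies
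$$|d|^2(R\operatorname{Im}Z)'=R\big[(\gamma-\alpha)(R-R_-)-2\alpha H\big].$$
Integrating over $\mathbb R$ gives
$$k=-I_1(\gamma-\alpha)-I_2\alpha+O(\alpha^2+\gamma^2),\qquad I_1=\int_{\mathbb R}r^2(1-r^2),\qquad I_2=2\int_0^\infty r^2.$$
The standing real front satisfies $r'=-(1-r^2)/\sqrt2$ for $\xi<0$ and $r'=-r\sqrt{1+r^2/2}$ for $\xi>0$. Hence $r(0)=1/2$. Using $r$ as the integration variable, we find
$$I_1=\frac{11\sqrt2-14}3,\qquad I_2=3\sqrt2-4.$$
Substituting into $c_*=2(\gamma-\alpha)k|_{c=c_*}$ gives the stated expansion. ∎

## 9 Discussion

Near the linear spreading speed, and for weak dispersion at all speeds, the fronts above are spectrally stable whenever their wakes are. This confirms the picture suggested by the computations in [7] in both regimes.

Three questions remain. First, we do not treat speeds far from $c_{\rm lin}$ when the dispersion is of order one, and the thresholds $\varepsilon_0$ and $\delta_0$ are not explicit. Second, Theorem 1.1 makes no claim on the boundary of $\mathcal S$. Third, Theorem 1.2 iii) admits small bounded perturbations but gives convergence only in $X$. Uniform control of the far wake for $(\alpha,\gamma)\in\mathcal S$ would require an analysis of the outgoing phase modulation, as in [3].
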